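\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\gain}{gain}
\DeclareMathOperator{\ch}{ch}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}

\title{Planar graphs without cycles of length $4$ or $5$ have fractional chromatic number at most $45/13$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the fractional chromatic number of a planar graph without cycles of length $4$ or $5$ is at most $\frac{45}{13}<3.462$. The best previous bound was $\frac72$. More strongly, for any non-negative weights on its vertices, such a graph can be made $3$-colorable by deleting at most $\frac{2}{15}$ of the total weight. In particular, if it has $n$ vertices, then it has an independent set with at least $\frac{13}{45}n$ vertices.
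\end{abstract}

\section{Introduction}

An \emph{$(a:b)$-coloring} of a graph $G$ gives each vertex $b$ out of $a$ colors so that no color appears on both ends of an edge. The \emph{fractional chromatic number} $\chi_f(G)$ is the infimum of $a/b$ over all such colorings. For a function $w$ on $V(G)$ and a set $S\subseteq V(G)$, we write $w(S)=\sum_{v\in S}w(v)$. By linear programming duality~\cite{SU}, $\chi_f(G)\le c$ if and only if for every non-negative $w$, some independent set $I$ satisfies $w(I)\ge w(V(G))/c$.

Let $\mathcal G$ be the class of planar graphs without cycles of length $4$ or $5$. Steinberg conjectured that all graphs in $\mathcal G$ are $3$-colorable, and Cohen-Addad, Hebdige, Kr\'al', Li and Salgado~\cite{CHKLS} found a counterexample. Dvo\v{r}\'ak and Hu~\cite{DH} then proved that the graphs in $\mathcal G$ are $(11:3)$-colorable, even from lists, and asked how large their fractional chromatic number can be. Wang (see~\cite{XZ}) showed that they are $(7:2)$-colorable. Xu and Zhu~\cite{XZ} extended this to $(7m:2m)$-DP-colorings for every $m$. To our knowledge, no bound below $\frac72$ was known. We give one.

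\begin{theorem}\label{thm-main}
Every planar graph without cycles of length $4$ or $5$ has fractional chromatic number at most $\frac{45}{13}$.
\end{theorem}

The \emph{independence ratio} of a graph is the largest proportion of its vertices that can form an independent set. The results above bound it from below by $\frac27$ on $\mathcal G$. Taking equal weights in the dual description of $\chi_f$ improves this bound as well.

\begin{corollary}
The independence ratio of every graph in $\mathcal G$ is at least $\frac{13}{45}$.
\end{corollary}

We do not expect $\frac{45}{13}$ to be optimal. The natural target is the following fractional version of Steinberg's conjecture (see~\cite{DH,RS}), which we can neither prove nor disprove.

\begin{problem}
Is $\chi_f(G)\le 3$ for every $G\in\mathcal G$?
\end{problem}

Our argument also does not give a single pair $(a:b)$ that works for the whole class, and it does not improve the list and DP-coloring bounds of~\cite{XZ}.

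The proofs in~\cite{DH,XZ} extend set colorings to small reducible configurations. We work with ordinary $3$-colorings instead. A \emph{deletion set} of $G$ is a set $X\subseteq V(G)$ such that $G-X$ is $3$-colorable. Theorem~\ref{thm-main} follows from a stronger statement about these sets.

\begin{theorem}\label{thm-del}
Let $G\in\mathcal G$ and let $w$ be a non-negative function on $V(G)$. Then $G$ has a deletion set $X$ with $w(X)\le\frac{2}{15}w(V(G))$. If the triangles of $G$ are pairwise vertex-disjoint, then $\frac2{15}$ can be replaced by $\frac1{12}$.
\end{theorem}

The second part gives $\chi_f(G)\le\frac{36}{11}$ when the triangles are vertex-disjoint. A bound for this subclass was announced by Rolek and Scemama~\cite{RS}; we have not seen its details and claim no priority for this special case.

The proof draws on several known ideas. Section~\ref{sec-sparse} adapts the potential method of Kostochka and Yancey~\cite{KY}, including their reduction that adds an edge between the neighbors of two adjacent vertices of degree three. We shift the colors of precolored sets as in group coloring~\cite{JLPT}. A different potential involving triangles was used by Moore and Smith-Roberge~\cite{MS}. Arbitrary weights are handled by the local ratio technique of Bar-Yehuda and Even~\cite{BE}, in the form used for feedback vertex sets by Bafna, Berman and Fujito~\cite{BBF}. It reduces Theorem~\ref{thm-del} to a bound on \emph{every} inclusionwise minimal deletion set for \emph{one} suitable weight function. Sections~\ref{sec-min} and~\ref{sec-dis} prove that bound.

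\section{Colorability of sparse graphs}\label{sec-sparse}

In this section, $G$ is a graph in which no two triangles share an edge. All graphs in $\mathcal G$ have this property. An edge is \emph{plain} if it lies in no triangle. A \emph{piece} is the vertex set of a triangle or of a plain edge, so each edge lies in exactly one piece.

For $S\subseteq V(G)$, let $e(S)$ and $t(S)$ be the numbers of edges and triangles of $G[S]$. Put
$$f(S)=2e(S)-t(S)\qquad\text{and}\qquad \ex(S)=f(S)-3|S|+3.$$
A \emph{family} is a non-empty set $\cS$ of pairwise disjoint non-empty subsets of $V(G)$, and $V(\cS)$ denotes their union. We define
\begin{align*}
\cost(\cS)&=f(V(\cS))-\sum_{P\in\cS}f(P),\\
\gain(\cS)&=\cost(\cS)-3(|\cS|-1)=\ex(V(\cS))-\sum_{P\in\cS}\ex(P).
\end{align*}
A piece \emph{crosses} $\cS$ if it meets at least two members of $\cS$. The cost of $\cS$ is a sum of contributions of the crossing pieces. Such a piece contributes
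\begin{itemize}
\item $2$ if exactly two of its vertices lie in $V(\cS)$,
\item $3$ if it is a triangle in $V(\cS)$ meeting exactly two members, and
\item $5$ if it is a triangle meeting three members.
\end{itemize}
No contribution decreases when we enlarge members or add new members.

If two disjoint sets $P$ and $P'$ are joined by $m$ edges, then at most $m/2$ triangles contribute to $\cost(\{P,P'\})$ with two of these edges. Hence
\begin{equation}\label{eq-two}
\gain(\{P,P'\})\ge\tfrac32m-3.
\end{equation}

\begin{lemma}\label{lem-super}
For all $S,S'\subseteq V(G)$ we have $f(S\cup S')+f(S\cap S')\ge f(S)+f(S')$. The inequality is strict if an edge joins $S\setminus S'$ to $S'\setminus S$.
\end{lemma}
\begin{proof}
A piece with $0$, $1$, $2$ or $3$ vertices in $S$ contributes $0$, $0$, $2$ or $5$ to $f(S)$, respectively. The differences $0,2,3$ of this sequence are strictly increasing. Thus the inequality holds for each piece, and strictly for a piece meeting both $S\setminus S'$ and $S'\setminus S$.
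\end{proof}

The next lemma is our main coloring tool.

\begin{lemma}\label{lem-shift}
Let $\cP$ be a partition of $V(G)$, and let $\psi:V(G)\to\mathbf Z_3$ be a proper coloring of $G[P]$ for each $P\in\cP$. If $\gain(\cS)\le1$ for every family $\cS\subseteq\cP$, then $G$ has a proper coloring $\varphi:V(G)\to\mathbf Z_3$ such that $\varphi-\psi$ is constant on each part.
\end{lemma}
\begin{proof}
Consider a counterexample with $|\cP|$ minimum; clearly $|\cP|\ge2$. By minimality, the conclusion holds for $G[V(\cS)]$ whenever $\cS\subsetneq\cP$. We first show that
\begin{equation}\label{eq-gap}
\gain(\cS)\le-1\quad\text{for every $\cS\subsetneq\cP$ with $|\cS|\ge2$.}
\end{equation}
Suppose that $\gain(\cS)\ge0$. Shift the colors on the parts in $\cS$ to obtain a proper coloring of $G[V(\cS)]$, and merge these parts into one. A family containing the new part has gain $\gain(\cS')-\gain(\cS)\le1$, where $\cS'\subseteq\cP$ is the corresponding family before the merge. Other families are unchanged. We obtain a counterexample with fewer parts, which proves~\eqref{eq-gap}.

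Let the \emph{degree} $d(P)$ of a part be the number of edges leaving it. Each such edge forbids one of the three shifts of $P$, so a part of degree at most two could be colored last. Hence all degrees are at least three. By~\eqref{eq-two} we have $|\cP|\ge3$. Then \eqref{eq-two} and~\eqref{eq-gap} show that any two parts are joined by at most one edge. In particular, each triangle crossing $\cP$ meets three parts.

Suppose that $xyz$ is a crossing triangle and that the parts $P_x\ni x$ and $P_y\ni y$ both have degree three. Let $x'a$ and $y'b$ be the remaining edges leaving these parts, where $x'\in P_x$ and $y'\in P_y$. Let $P_a$ and $P_b$ be the parts containing $a$ and $b$. Neither contains a vertex of $xyz$. Moreover $P_a\ne P_b$, since otherwise $\{P_x,P_y,P_a\}$ has gain $0$, contrary to~\eqref{eq-gap}.

Delete $P_x$ and $P_y$. Add a new vertex $a'$ to $P_a$, a new vertex $b'$ to $P_b$, and the edge $a'b'$, and set
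$$\psi(a')=\psi(a)+\psi(x)-\psi(x'),\qquad\psi(b')=\psi(b)+\psi(y)-\psi(y').$$
This creates no triangle and raises only the gains of the families containing both $P_a$ and $P_b$, each by $2$. By~\eqref{eq-gap} and minimality, the new graph has a coloring $\varphi$ as in the statement.

It remains to choose the shifts of $P_x$ and $P_y$, which amounts to choosing $\varphi(x)$ and $\varphi(y)$. The edges $x'a$ and $y'b$ are properly colored exactly when $\varphi(x)\ne\varphi(a')$ and $\varphi(y)\ne\varphi(b')$. Since $\varphi(a')\ne\varphi(b')$, one of the two ways of giving $x$ and $y$ the two colors other than $\varphi(z)$ meets both conditions. This is a contradiction.

Thus each crossing triangle meets at least two parts of degree at least four. A part of degree $d\ge4$ meets at most $d/2\le2(d-3)$ crossing triangles. Hence the number $\tau$ of crossing triangles is at most $\sum_{P\in\cP}(d(P)-3)$, and
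$$\gain(\cP)=\sum_{P\in\cP}d(P)-\tau-3|\cP|+3\ge3,$$
a contradiction.
\end{proof}

A graph is \emph{critical} if it is not $3$-colorable but all its proper induced subgraphs are. A critical graph is connected and has minimum degree at least three.

\begin{lemma}\label{lem-crit}
If $G$ is critical, then every partition of $V(G)$ into at least two parts has gain at least $2$.
\end{lemma}
\begin{proof}
Otherwise, let $\cP$ be a partition with $|\cP|\ge2$ and $\gain(\cP)\le1$ that has as few parts as possible. Each part induces a $3$-colorable graph, so Lemma~\ref{lem-shift} gives a family $\cS\subseteq\cP$ of gain at least $2$. Then $2\le|\cS|<|\cP|$. Merging the parts in $\cS$ gives a smaller partition with at least two parts and with gain $\gain(\cP)-\gain(\cS)<0$, a contradiction.
\end{proof}

We also use Gallai's theorem, in the following form.

\begin{theorem}[Gallai~\cite{Gallai}; see also~\cite{ERT}]\label{thm-gallai}
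If $S$ is a set of vertices of degree three in a critical graph $K$, then every block of $K[S]$ is a complete graph or an odd cycle.
\end{theorem}

Planarity enters the proof only through the next lemma. A cycle is \emph{long} if its length is at least six.

\begin{lemma}\label{lem-euler}
Let $G\in\mathcal G$ and $S\subseteq V(G)$, and let $p(S)$ be the number of edges of $G[S]$ that lie in no triangle of $G[S]$. If $|S|\ge2$ and $\ex(S)\ge0$, then $G[S]$ contains a long cycle. If $G[S]$ contains a long cycle, then
\begin{align}
4e(S)-3t(S)&\le6|S|-12,\label{eq-euler}\\
6|S|&\ge18\ex(S)+4p(S)+66.\label{eq-size}
\end{align}
\end{lemma}
\begin{proof}
If $G[S]$ has no long cycle, then its blocks have at most three vertices. In this case $\ex(S)=-b-3(c-1)$, where $b$ is the number of blocks with an edge and $c$ is the number of components. This is negative when $|S|\ge2$.

Consider a block with $n$ vertices, $e$ edges and $t$ triangles. If $n\le3$, then $4e-3t\le6(n-1)$. If $n\ge4$, then the block has $e-n+2$ faces. At most $t$ of them are triangles, and the others have length at least six. Thus $2e\ge6(e-n+2)-3t$, that is, $4e-3t\le6(n-1)-6$. Summing over the blocks gives~\eqref{eq-euler}.

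Since $e(S)=p(S)+3t(S)$, inequality~\eqref{eq-euler} says that $9t(S)\le6|S|-12-4p(S)$. Substituting this into $18\ex(S)=36p(S)+90t(S)-54|S|+54$ gives~\eqref{eq-size}.
\end{proof}

\section{Properties of a minimal deletion set}\label{sec-min}

Let $G\in\mathcal G$ be non-empty and let $X$ be an inclusionwise minimal deletion set of $G$. For each $v\in X$, the graph $G-(X\setminus\{v\})$ is not $3$-colorable. We fix a critical induced subgraph $K_v$ of this graph. Note that $V(K_v)\cap X=\{v\}$.

Let $\pi$ be a non-negative function on $V(G)$ that is zero outside $X$. We call $\pi(v)$ the \emph{price} of $v$. The \emph{value} of a set $P\subseteq V(G)$ is $\ex(P)-\pi(P)$ if $|P|\ge2$, and $0$ if $|P|=1$. Choose a partition $\cP$ of $V(G)$ of maximum total value and, subject to that, with the fewest parts.

Parts with at least two vertices are \emph{clusters}. A vertex that forms a part by itself is \emph{single}. Let $B$ be the set of single vertices in $X$. For $v\in X$, let $\cS_v$ be the family of parts that meet $K_v$. Then $V(\cS_v)\cap B\subseteq\{v\}$.

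\begin{lemma}\label{lem-part}
The partition $\cP$ has the following properties.
\begin{itemize}
\item[(a)] Each cluster $R$ induces a connected graph and satisfies $\ex(R)\ge\pi(R)$.
\item[(b)] If $\cS\subseteq\cP$ and $|\cS|\ge2$, then $\gain(\cS)<\pi(B\cap V(\cS))$.
\item[(c)] If $v\in X$ lies in a cluster $R$, then $V(K_v)\subseteq R$. If $v\in B$, then $2\le\gain(\cS_v)<\pi(v)$.
\end{itemize}
\end{lemma}
\begin{proof}
Splitting a disconnected cluster into its components would increase the total value. So would splitting a cluster of negative value into single vertices. This proves (a).

Merging the parts in $\cS$ changes the total value by $\gain(\cS)-\pi(B\cap V(\cS))$ and decreases the number of parts. This proves (b).

If $|\cS_v|\ge2$, apply Lemma~\ref{lem-crit} to the partition that $\cS_v$ induces on $K_v$. Since enlarging the members does not decrease the cost, we get $\gain(\cS_v)\ge2$. Now (c) follows from (b).
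\end{proof}

A vertex is \emph{light} if it lies in at most one triangle of $G$, and \emph{heavy} otherwise. Until the end of Section~\ref{sec-dis}, the light vertices of $X$ have price $2$ and the heavy ones have price $\frac52$. By Lemma~\ref{lem-part}(c),
\begin{equation}\label{eq-B}
\text{every $v\in B$ is heavy and satisfies $\gain(\cS_v)=2$.}
\end{equation}
By Lemma~\ref{lem-part}(b), every family $\cS\subseteq\cP$ satisfies
\begin{equation}\label{eq-cost}
\cost(\cS)\le3|\cS|+\tfrac52|B\cap V(\cS)|.
\end{equation}

\begin{lemma}\label{lem-overlap}
Let $v,v'\in B$ be distinct. If $\cS_v$ and $\cS_{v'}$ have a common part, then they have exactly one, and no edge joins $V(\cS_v)\setminus V(\cS_{v'})$ to $V(\cS_{v'})\setminus V(\cS_v)$. In any case, no piece crosses both $\cS_v$ and $\cS_{v'}$.
\end{lemma}
\begin{proof}
Suppose that the families have a common part. By Lemma~\ref{lem-super} and~\eqref{eq-B},
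$$\gain(\cS_v\cup\cS_{v'})+\gain(\cS_v\cap\cS_{v'})\ge4,$$
with strict inequality if there is an edge as in the statement. Gains are integers, so Lemma~\ref{lem-part}(b) shows that the first term is at most $4$. The second term is $0$ if there is just one common part. Otherwise it is negative, since $V(\cS_v\cap\cS_{v'})$ avoids $B$. This proves the first claim.

A piece crossing both families has at least two vertices in each of $V(\cS_v)$ and $V(\cS_{v'})$. Hence the families have a common part $P$. The piece then has a vertex in $V(\cS_v)\setminus P$ and a vertex in $V(\cS_{v'})\setminus P$, contrary to the first claim.
\end{proof}

For $v\in B$, let $L_v$ be the set of single vertices of $K_v$, let $\ell_v=|L_v|$, and let $k_v$ be the number of clusters in $\cS_v$. By~\eqref{eq-B},
\begin{equation}\label{eq-step}
\cost(\cS_v)=3(\ell_v+k_v)-1.
\end{equation}
We say that $v$ is \emph{linking} if $k_v\ge2$, \emph{simple} if $k_v=1$ and $L_v=\{v\}$, and \emph{large} otherwise. Let $N$ be the number of clusters.

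\begin{lemma}\label{lem-link}
There are at most $\frac65N$ linking vertices.
\end{lemma}
\begin{proof}
Suppose that there are $b>0$ of them, and let $\cS$ be the union of their families. In the following, the sums range over the linking vertices. Lemma~\ref{lem-overlap}, \eqref{eq-step} and~\eqref{eq-cost} give
$$\sum_v(3\ell_v+5)\le\sum_v\cost(\cS_v)\le\cost(\cS)\le3N+3\sum_v\ell_v+\tfrac52b.$$
Hence $\frac52b\le3N$.
\end{proof}

\begin{lemma}\label{lem-large}
Let $v$ be large. Then $\ell_v\ge9$, and if $k_v=0$, then $\ell_v\ge17$.
\end{lemma}
\begin{proof}
Write $L=L_v$ and $\ell=\ell_v$. If $k_v=0$, then $\ex(L)=2$, and Lemma~\ref{lem-euler} gives $6\ell\ge102$. So assume that $\cS_v$ contains exactly one cluster $R$, and let $H=G[R\cup L]$. Since $K_v\subseteq H$, each vertex of $L$ has degree at least three in $H$. If its degree in $H$ is exactly three, then so is its degree in $K_v$.

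We claim that $G[L]$ has a long cycle. By~\eqref{eq-two} and Lemma~\ref{lem-part}(b), each vertex of $L\setminus\{v\}$ has at most one neighbor in $R$, and thus at least two in $L$. Take a component of $G[L]$ with a vertex other than $v$. Either it is a single block, or it has two end blocks. In both cases there is a block $Q$ with at least two vertices and a vertex $z\in V(Q)$ such that the other vertices of $Q$ differ from $v$ and have no neighbors in $L\setminus V(Q)$.

If $G[L]$ has no long cycle, then $Q$ must be a triangle $xyz$, and each of $x$ and $y$ has one neighbor in $R$. These neighbors are distinct, as $G$ has no $4$-cycle. Then $\{R,\{x\},\{y\}\}$ has gain $0$, contrary to Lemma~\ref{lem-part}(b). This proves the claim.

Let $e=e(L)$, $t=t(L)$ and $s=\sum_{x\in L}(\deg_H(x)-3)\ge0$. Let $r$ be the number of edges between $L$ and $R$, and let $r_1$ be the number of those that lie in no triangle of $H$. Then $r=3\ell+s-2e$, and
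$$2=\gain(\cS_v)=2e+2r-t-\tfrac12(r-r_1)-3\ell.$$
Eliminating $r$, we obtain
\begin{equation}\label{eq-large}
4=3\ell-2e+3s+r_1-2t.
\end{equation}
By~\eqref{eq-euler} we have $3\ell-2e\ge6-\frac32t$, and therefore
\begin{equation}\label{eq-ts}
7t\ge4+6s.
\end{equation}

Suppose that $\ell\le8$, and let $C$ be a shortest long cycle of $G[L]$. It is induced. At most two vertices of $L$ lie outside $C$. Since there are no $4$- or $5$-cycles, each of them has at most two neighbors on $C$, and two such neighbors are consecutive. As triangles are edge-disjoint, it follows that $t\le2$. Moreover, if $t=2$, then $C$ is a $6$-cycle, $\ell=8$, and each of the two outside vertices forms a triangle with an edge of $C$. By~\eqref{eq-ts}, only two cases remain.
\begin{itemize}
\item Suppose that $s=0$ and $t\ge1$. By Theorem~\ref{thm-gallai}, $C$ is a block of $G[L]$ and has odd length, at least seven. A triangle of $G[L]$ then has at least two vertices outside $C$, so $\ell\ge9$. This is a contradiction.
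\item Suppose that $s=1$ and $t=2$. By~\eqref{eq-euler} we have $e\le10$. Hence $e=10$, the two outside vertices are non-adjacent, and \eqref{eq-large} gives $r_1=1$. An outside vertex of degree three in $H$ has an edge to $R$ that lies in no triangle of $H$. So one of the outside vertices has degree four. Since $s=1$, all vertices of the induced $6$-cycle $C$ have degree three, contrary to Theorem~\ref{thm-gallai}.\qedhere
\end{itemize}
\end{proof}

\section{Discharging}\label{sec-dis}

We keep the notation of Section~\ref{sec-min}. Define the \emph{mass} of a vertex by $\mu(v)=5$ if $v$ is light and $\mu(v)=6$ if $v$ is heavy. The aim of this section is the following bound.

\begin{proposition}\label{prop-mass}
If $G\in\mathcal G$ has minimum degree at least three and $X$ is an inclusionwise minimal deletion set of $G$, then $\mu(X)\le\frac2{15}\mu(V(G))$.
\end{proposition}

Thus we need to find mass $37.5$ for each light vertex of $X$ and mass $45$ for each heavy one. The clusters supply enough for the vertices of $X$ that they contain, and almost enough for the simple vertices. The rest comes from the single vertices.

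\subsection{Notation}

Let $v$ be simple, with $\cS_v=\{R,\{v\}\}$. Since $\cost(\cS_v)=5$, the vertex $v$ has exactly three neighbors in $R$. Two of them form a triangle with $v$, and the edge from $v$ to the third neighbor $u_v$ lies in no triangle of $G[R\cup\{v\}]$. We say that $v$ has \emph{type~1} if $vu_v$ lies in a triangle of $G$, and \emph{type~2} if $vu_v$ is plain. A vertex of type~2, being heavy, lies in a second triangle, and this triangle avoids $R$. Let $b_i$ be the number of simple vertices of type~$i$.

For a cluster $R$, let $B_R$ be the set of simple vertices $v$ with $R\in\cS_v$. By Lemma~\ref{lem-overlap}, $B_R$ is an independent set.

A large vertex $v$ is \emph{closed} if all neighbors of the vertices of $L_v$ lie in $V(\cS_v)$. In this case, every piece meeting $L_v$ is contained in $V(\cS_v)$ and crosses $\cS_v$. By Lemma~\ref{lem-overlap}, such a piece crosses $\cS_{v'}$ for no other $v'\in B$. In particular, $L_v$ is disjoint from all other sets $L_{v'}$.

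Let $B^*$ consist of the linking vertices and the large vertices that are not closed. Let $Z$ be the set of single vertices that are not simple and do not lie in $L_v$ for a closed $v$. Then $V(G)$ is partitioned into the sets $R\cup B_R$ for clusters $R$, the sets $L_v$ for closed $v$, and $Z$. Note that $L_v\subseteq Z$ for all $v\in B^*$.

\subsection{Mass of the clusters}

\begin{lemma}\label{lem-cluster}
Let $R$ be a cluster containing $x_1$ light and $x_2$ heavy vertices of $X$, and let $B_R$ contain $y_i$ vertices of type~$i$. Then
$$\mu(R\cup B_R)\ge66+38x_1+45x_2+40y_1+39y_2.$$
\end{lemma}
\begin{proof}
Start with $U=R\cup B_R$. The graph $G[U]$ is connected. Since $B_R$ is independent, Lemma~\ref{lem-part}(a) gives
$$\ex(U)=\ex(R)+2|B_R|\ge2x_1+\tfrac52x_2+2y_1+2y_2.$$
Call an edge of $G[U]$ \emph{$U$-plain} if it lies in no triangle of $G[U]$. The edges $vu_v$ with $v\in B_R$ are $U$-plain.

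A light vertex of $U$ that is incident with no $U$-plain edge has degree two in $G[U]$ and lies in a triangle of $G[U]$. As long as such a vertex exists, remove it from $U$. This preserves $\ex(U)$, the connectivity of $G[U]$, the inequality $|U|\ge2$, and all $U$-plain edges.

When the process ends, let each light vertex of $U$ select one incident $U$-plain edge, choosing an edge that is plain in $G$ whenever possible. The \emph{credit} of a $U$-plain edge is $4$ minus the number of vertices that select it, so it is at least $2$. By Lemma~\ref{lem-euler},
$$\mu(R\cup B_R)\ge\mu(U)\ge18\ex(U)+66+\text{(total credit)}.$$
It remains to show that the total credit is at least $2x_1+4y_1+3y_2$.
\begin{itemize}
\item Let $v\in X\cap R$ be light. It has at least three neighbors in $K_v$, and $V(K_v)\subseteq R$ by Lemma~\ref{lem-part}(c). Hence a plain edge joins $v$ to a vertex of $R\setminus X$. This edge has credit at least $2$.
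\item Let $v\in B_R$. Since $v$ is heavy, the edge $vu_v$ has credit at least $3$. Suppose that $v$ has type~1 and $u_v$ is light. The only triangle at $u_v$ then contains $v$ and has no other vertex in $R$. Since $G[R]$ is connected, $u_v$ is incident with an edge of $G[R]$, and this edge is plain in $G$. Thus $u_v$ does not select $vu_v$. So for every $v$ of type~1, the edge $vu_v$ has credit $4$.
\end{itemize}
All the edges considered are distinct, and the lemma follows.
\end{proof}

\subsection{Initial charge and discharging rules}

Let $\cP'$ be the family consisting of the clusters, the simple vertices and the vertices of $Z$. We may assume that $\cP'$ is non-empty, since otherwise the bound on $\mu(Z)$ below is trivial. By the properties of closed vertices, $V(\cP')$ contains every piece that contains a single vertex of $V(\cP')$. It also contains every piece that crosses $\cS_v$ for a vertex $v\in B$ that is not closed.

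Each piece that is contained in $V(\cP')$ and crosses $\cP'$ starts with charge equal to six times its contribution to $\cost(\cP')$. The total charge is at most $6\cost(\cP')$. Each of these pieces first splits its charge into \emph{shares}, one for each part that it meets.
\begin{description}
\item[R1] A plain edge gives a share of $6$ to each of its two parts.
\item[R2] A triangle meeting three parts gives a share of $10$ to each of them.
\item[R3] A triangle meeting two parts gives $8$ to the part containing two of its vertices and $10$ to the other part.
\end{description}
Next, the shares are collected by the vertices $v\in B$ that are simple or lie in $B^*$.
\begin{description}
\item[R4] The vertex $v$ collects all shares given to members of $\cS_v$ by pieces crossing $\cS_v$.
\item[R5] The vertex $v$ also collects all remaining shares of each single vertex that lies in $L_v$ and in no other set $L_{v'}$.
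\end{description}
By Lemma~\ref{lem-overlap}, no share is collected twice. Let $\ch(v)$ be the total amount collected by $v$.

\subsection{Final charges and the mass of the single vertices}

We say that $v\in B^*$ \emph{overlaps} if $L_v$ meets $L_{v'}$ for some other $v'\in B$; necessarily $v'\in B^*$. Let $Z_0=Z\setminus\bigcup_{v\in B^*}L_v$.

\begin{lemma}\label{lem-charge}
The final charges satisfy the following bounds.
\begin{itemize}
\item[(a)] Each vertex of $Z_0$ keeps shares totalling at least $16$.
\item[(b)] A simple vertex collects at least $38$ if it has type~1, and at least $40$ if it has type~2.
\item[(c)] If $v\in B^*$, then $\ch(v)=18(\ell_v+k_v)-6+\varepsilon_v$ with $\varepsilon_v\ge0$. If $v$ is large and does not overlap, then $\varepsilon_v\ge6$.
\end{itemize}
\end{lemma}
\begin{proof}
A single vertex receives $10$ from each triangle and $6$ from each plain edge containing it. Since its degree is at least three, (a) follows.

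Let $Q$ be a piece crossing $\cS_v$. If $Q\subseteq V(\cS_v)$, then $v$ collects from $Q$ exactly six times the contribution of $Q$ to $\cost(\cS_v)$. Otherwise, $Q$ is a triangle with one vertex outside $V(\cS_v)$. Its contribution is then $2$ and $v$ collects $20$, which is $8$ more than six times the contribution. Thus $\ch(v)\ge6\cost(\cS_v)$, and \eqref{eq-step} gives the first claim of (c).

A simple vertex has $6\cost(\cS_v)=30$. If it has type~1, it collects an extra $8$ from the triangle containing $vu_v$. If it has type~2, it collects its own share of $10$ from its second triangle by R5. This proves (b).

Finally, let $v\in B^*$ be large and suppose that it does not overlap. Since $v$ is not closed, some piece $Q$ contains a vertex $z\in L_v$ and a vertex outside $V(\cS_v)$. If $Q$ crosses $\cS_v$, then $v$ collects an extra $8$ as above. If not, then by R5 it collects the share given by $Q$ to $z$, which is at least $6$.
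\end{proof}

\begin{lemma}\label{lem-single}
We have $\mu(Z)\ge5b_1+7b_2+45|B^*|-47N$.
\end{lemma}
\begin{proof}
Applying~\eqref{eq-cost} to $\cP'$, we get
$$6\cost(\cP')\le18(N+b_1+b_2+|Z|)+15(b_1+b_2+|B^*|).$$
Comparing this with Lemma~\ref{lem-charge} gives
\begin{equation}\label{eq-Z}
18|Z|\ge5b_1+7b_2+16|Z_0|-18N+\sum_{v\in B^*}(18\ell_v+18k_v-21+\varepsilon_v).
\end{equation}
Define $D$ by $|Z|=|Z_0|+\sum_{v\in B^*}\ell_v-D$. A vertex lying in $m\ge2$ of the sets $L_v$ contributes $m-1\ge m/2$ to $D$. Hence at most $2D$ vertices of $B^*$ overlap. Subtracting $13|Z|$ from both sides of~\eqref{eq-Z}, we obtain
$$5|Z|\ge5b_1+7b_2-18N+13D+\sum_{v\in B^*}(5\ell_v+18k_v-21+\varepsilon_v).$$

Use the term $13D$ to add $6$ to the summand of each overlapping vertex. By Lemmas~\ref{lem-large} and~\ref{lem-charge}(c), the summand of a large vertex is now at least $45+18-21+6=48$ if $k_v=1$, and at least $85-21=64$ if $k_v=0$. The summand of a linking vertex is at least $5+36-21=44-24$. By Lemma~\ref{lem-link},
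$$5|Z|\ge5b_1+7b_2-18N+44|B^*|-24\cdot\tfrac65N.$$
The vertices of $B^*$ are heavy and lie in $Z$, so $\mu(Z)\ge5|Z|+|B^*|$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-mass}]
For each closed vertex $v$, Lemma~\ref{lem-large} gives $\mu(L_v)\ge45$. Add these inequalities, those of Lemma~\ref{lem-cluster} for all clusters, and that of Lemma~\ref{lem-single}.

In the sum, $N$ has coefficient $66-47>0$. Each light vertex of $X$ lies in a cluster by~\eqref{eq-B}, and is counted with coefficient $38$. Each heavy vertex of $X$ is counted with coefficient at least $45$; for the simple vertices, the coefficients are $40+5$ and $39+7$. Therefore $\mu(V(G))\ge\frac{15}2\mu(X)$.
\end{proof}

\section{Fractional colorability of planar graphs}

We now pass from the mass to arbitrary weights.

\begin{proof}[Proof of Theorem~\ref{thm-del}]
We use induction on $|V(G)|$, the empty graph being trivial. If $G$ has a vertex $u$ of degree at most two, then every deletion set of $G-u$ is a deletion set of $G$, and we are done by induction. So assume that $G$ has minimum degree at least three.

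Let $\mu$ be the mass function of $G$, and let $u$ be a vertex minimizing $w(u)/\mu(u)$. Put $\lambda=w(u)/\mu(u)$ and $w'=w-\lambda\mu$. Then $w'$ is non-negative and $w'(u)=0$. By induction, $G-u$ has a deletion set $X'$ with $w'(X')\le\frac2{15}w'(V(G))$. The set $X'\cup\{u\}$ is a deletion set of $G$, so it contains an inclusionwise minimal one, $X$. By Proposition~\ref{prop-mass},
$$w(X)=w'(X)+\lambda\mu(X)\le\tfrac2{15}w'(V(G))+\tfrac2{15}\lambda\mu(V(G))=\tfrac2{15}w(V(G)).$$

For the second claim, let $X$ be any inclusionwise minimal deletion set of $G$, and apply Lemma~\ref{lem-part} with price $2$ on all vertices of $X$. By part (c), $B$ is empty. By part (a) and Lemma~\ref{lem-euler}, each cluster $R$ contains a long cycle and satisfies
$$4|X\cap R|\le2\ex(R)=4e(R)-2t(R)-6|R|+6\le t(R)-6.$$
Thus $|X|\le t(V(G))/4$. If the triangles of $G$ are vertex-disjoint, this is at most $|V(G)|/12$. The induction above now applies with the constant function $1$ in place of $\mu$ and with $\frac1{12}$ in place of $\frac2{15}$.
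\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Let $G\in\mathcal G$ and let $w$ be a non-negative function on $V(G)$. Take a deletion set $X$ given by Theorem~\ref{thm-del}, and a $3$-coloring of $G-X$. A color class of maximum weight is an independent set of weight at least
$$\tfrac13\cdot\tfrac{13}{15}\,w(V(G))=\tfrac{13}{45}\,w(V(G)).$$
Since $w$ was arbitrary, $\chi_f(G)\le\frac{45}{13}$.
\end{proof}

\end{document}
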